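# A short proof of instantaneous loss of $H^2$ regularity for the stable IPM equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchini, Córdoba and Martínez-Zoroa proved that an arbitrarily small $H^2(\mathbb R^2)$ perturbation of the stable density $-x_2$ can generate a unique classical solution of the incompressible porous media equation that leaves $H^2$ instantly. We give a short proof of the full theorem, with an explicit initial datum and a quantitative loss. The proof is a single continuity argument. Its nonlinear part reduces to two differential inequalities.

## 1. Introduction

The incompressible porous media (IPM) equation on $\mathbb R^2$ is
$$\partial_t\rho+u\cdot\nabla\rho=0,\qquad u=-\nabla P-\rho e_2,\qquad \operatorname{div}u=0 .$$
For the perturbation $\theta=\rho+x_2$ of the stable state $-x_2$, it reads
$$\partial_t\theta+u\cdot\nabla\theta=u_2,\qquad u=U\theta, \tag{1}$$
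where $U$ is the Fourier multiplier with symbol $\mu(\xi)=(\xi_1\xi_2,-\xi_1^2)/|\xi|^2$.

By a *solution on $[0,T]$* we mean a distributional solution $\theta\in L^2((0,T)\times\mathbb R^2)$ of (1) such that $\nabla\theta\in L^2((0,T)\times B)$ for every disc $B$. The equation then gives $\partial_t\theta\in L^1((0,T)\times B)$. Hence $\theta\in C([0,T];L^1_{\rm loc})$, and the initial value is well defined.

**Theorem.** *For every $\varepsilon>0$ there are $T>0$, a compactly supported $\theta_0$ with $\|\theta_0\|_{H^2}\le\varepsilon$, and a solution $\theta$ on $[0,T]$ with $\theta(0)=\theta_0$, such that the following hold for some constants $c,C>0$.*

* **(a)** *The solution is classical: $\theta,\nabla\theta,\partial_t\theta$ and $u$ are bounded and continuous on $[0,T]\times\mathbb R^2$.*
* **(b)** *For $0\le s<2$ we have $\theta\in C([0,T];H^s)$ and $\sup_t\|\theta(t)\|_{H^s}\le C/(2-s)$.*
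* **(c)** *We have $\|\theta(t)\|_{H^2}=\infty$ for every $t\in(0,T]$. More precisely, for all sufficiently small $r>0$ and all $t\in[0,T]$,*
$$\int_{|x|>r}|\partial_1^2\theta(t,x)|^2\,dx\ \ge\ c\,t^{4/3}\,|\log r|^{1/9}.$$
* **(d)** *For every $T'\in(0,T]$, $\theta$ is the only solution on $[0,T']$ with datum $\theta_0$. In particular it is the only one in $L^2(0,T';H^1)$. It is also the only classical solution in $C^1([0,T']\times\mathbb R^2)$ with this datum that lies in $H^1$, or just in $L^2$, at each time.*

The bound in (b) must degenerate as $s\to2$, because of (c).

### Previous results

Without the rates in (b) and (c), and with uniqueness stated in $H^1$, this is the main theorem of Bianchini, Córdoba and Martínez-Zoroa [1]. We know of no other proof of it.

The exponent $2$ is sharp. Bianchini, Crin-Barat, Shou and Wang [2] prove global well-posedness of (1) for small data in $H^s$, $s>2$, and in $\dot B^1_{2,1}\cap\dot B^2_{2,1}$.

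Ill-posedness in critical Sobolev spaces goes back to Bourgain and Li [4] for the Euler equations, with a simpler proof by Elgindi and Jeong [10]. For SQG it is due to Córdoba and Martínez-Zoroa [7] and to Jeong and Kim [11]. See [3] for the stable Boussinesq system. The non-existence argument of [11] is by contradiction and does not construct a solution from the rough datum, which the present theorem requires.

### What is new

The proof in [1] interleaves two inductive constructions. One adds layers that create strain at the origin. The other adds oscillatory layers whose $H^2$ norm grows under that strain. Each new scale is chosen in terms of the previous solution. The argument needs two lemmas comparing exact and approximate solutions, oscillatory integral estimates, and control of the time derivative of the strain throughout the induction.

We need none of these. Our datum is given at once by the formula
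$$\theta_0(x)=h(x)+\sum_{n\ge N}n^{-2/3}\,8^{-n}f(8^nx), \tag{2}$$
with fixed $f,h\in C_c^\infty$. The same bubbles create the strain and lose the regularity. Two observations make this work.

1. We view the $n$-th bubble in a frame stretched by $\operatorname{diag}(\lambda_n^{-1},\lambda_n)$, where $\lambda_n$ is generated by the *actual* strain of the larger bubbles. In this frame the velocity is bounded, uniformly in $n$. Boundedness is enough, so there is no approximate solution and there are no errors to sum.
2. The sign, mass and location of the bubbles alone give $t^{1/3}n^{1/9}\lesssim\lambda_n\lesssim n^{1/3}$ for large $n$. The $n$-th bubble has gradient of size $n^{-2/3}\lambda_n$, which tends to zero. Its $H^2$ norm has size $n^{-2/3}\lambda_n^2$, which is not square summable.

The only result about IPM that we quote is classical local existence for smooth data.

### Borrowed ideas

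From [1] we take the symmetry class, the sign and position of the bubbles, and the idea of flattening the background near the origin at small cost in $H^2$. Sums of bubbles at a hyperbolic point appear in [4, 11]. The principle that outer scales act on inner scales through a linear strain is central to [4, 10, 12]. Affine frames adapted to each layer are used in blow-up constructions such as [6]. Our Riccati inequality for the strain is a discrete relative of the Riccati equation in Elgindi's model [9].

## 2. Preliminaries

Write $B_r=\{|x|<r\}$ and $J=\operatorname{diag}(-1,1)$. Let $D_r$ be the union of the two closed discs of radius $r$ centred at $\pm e_2$. Call a function *symmetric* if it is even in $x_1$ and odd in $x_2$.

### The velocity

Since $|\mu|\le1$, the operator $U$ has norm at most $1$ on every $H^s$. Also $\operatorname{div}Ug=0$ and $\Delta Ug=(\partial_1\partial_2g,-\partial_1^2g)$. Away from the origin, the kernel of $U$ is
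$$K(x)=(\partial_1\partial_2,-\partial_1^2)\frac{\log|x|}{2\pi}=\frac{(-2x_1x_2,\ x_1^2-x_2^2)}{2\pi|x|^4}.$$
Hence, for $g\in C_c^\infty$ and $x\notin\operatorname{supp}g$,
$$|\nabla^jUg(x)|\le C_j\|g\|_{L^1}\operatorname{dist}(x,\operatorname{supp}g)^{-2-j}. \tag{3}$$

If $g\in H^3$ is symmetric, then $(Ug)_i$ is odd in $x_i$ and even in the other variable. Therefore
$$Ug(0)=0,\qquad \nabla Ug(0)=\sigma[g]\,J$$
for a number $\sigma[g]$, the *strain* of $g$. If moreover $g\in C_c^\infty(\mathbb R^2\setminus\{0\})$, then
$$\sigma[g]=\int Qg\,dx,\qquad Q(x)=\partial_1K_1(x)=\frac{x_2(3x_1^2-x_2^2)}{\pi|x|^6}=-\frac1\pi\operatorname{Re}\,(x_2+ix_1)^{-3}.$$
Fix $\delta=1/50$. If $|z-1|\le2\delta$, then $|z^{-3}-1|\le(25/24)^3-1<1/7$. It follows that
$$\tfrac14\le-\operatorname{sgn}(x_2)\,Q(x)\le\tfrac38\qquad\text{on }D_{2\delta}. \tag{4}$$

### Two standard facts

If $\partial_tg+v\cdot\nabla g=F$, with $g,v,F$ smooth and in every $H^k$, then
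$$\frac{d}{dt}\|g\|_{H^3}\le C\|v\|_{H^3}\|g\|_{H^3}+\|F\|_{H^3}. \tag{5}$$
This follows from the Leibniz rule, one integration by parts, and the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$. The field $v$ need not be divergence free.

For data in $C_c^\infty$, equation (1) has a unique maximal solution belonging to $C^1([0,T_{\max});H^k)$ for all $k$. If $T_{\max}<\infty$, its $H^3$ norm is unbounded. This is the classical energy method [13, Chapter 3], based on $\frac d{dt}\|\theta\|_{H^k}\le C_k(1+\|\theta\|_{H^3})\|\theta\|_{H^k}$; see [5, 8] for IPM.

### Stability in $L^2$

**Lemma 1.** *Let $\theta,\tilde\theta$ be solutions on the same interval, with $|\nabla\theta-e_2|\le\Lambda$. Then $W=\tilde\theta-\theta$ satisfies, for all times $t,t'$,*
$$\|W(t)\|_{L^2}\le e^{\Lambda|t-t'|}\|W(t')\|_{L^2}.$$

*Proof.* With $\tilde u=U\tilde\theta$, we have
$$\partial_tW+\tilde u\cdot\nabla W=-UW\cdot(\nabla\theta-e_2).$$
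For $\kappa>0$ let $\beta(w)=w^2/(1+\kappa^2w^2)$, so that $\beta(w)\le|w|/\kappa$ and $|\beta'(w)|\le2|w|$. Let $0\le\varphi_p\le1$ be a compactly supported cutoff with $\varphi_p=1$ on $B_p$ and $|\nabla\varphi_p|\le1/p$. Since $W\in W^{1,1}_{\rm loc}$ in space and time, the chain rule applies. Multiplying by $\beta'(W)\varphi_p$ and integrating gives
$$\int\beta(W(t))\varphi_p\,dx\le\|W(t')\|_{L^2}^2+\frac{\|\tilde u\|_{L^2_{t,x}}\|W\|_{L^2_{t,x}}}{\kappa p}+2\Lambda\Big|\int_{t'}^t\|W(\tau)\|_{L^2}^2\,d\tau\Big|.$$
Let $p\to\infty$, then $\kappa\to0$, and apply Grönwall's inequality. ∎

## 3. The initial datum

Take a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For $L\ge1$, set
$$h(x)=x_2\,\chi\big(L^{-1}\log|x|\big).$$
Then $h\in C_c^\infty(B_1)$ is symmetric. Its Hessian is supported in $\{e^{-2L}\le|x|\le e^{-L}\}$ and is $O(L^{-1}|x|^{-1})$ there. By Poincaré's inequality, $\|h\|_{H^2}^2=O(1/L)$. Fix $L$ so that $\|h\|_{H^2}\le\varepsilon/2$, and put $R=e^{-2L}/2$. Thus $h=x_2$ on $B_{2R}$.

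Fix a symmetric $f\in C_c^\infty$ with
$$\operatorname{supp}f\subset D_\delta,\qquad x_2f\le0,\qquad\|f\|_{L^1}=4 .$$
Put
$$a_n=n^{-2/3},\qquad r_n=8^{-n},\qquad f_n(x)=a_nr_nf(x/r_n).$$
The $f_n$ have disjoint supports, $\|f_n\|_{H^2}\le a_n\|f\|_{H^2}$, and $\sum a_n^2<\infty$. Fix $N\ge1$ so large that $r_N\le R/8$ and $\|\sum_{n\ge N}f_n\|_{H^2}\le\varepsilon/2$. Then the datum (2), namely $\theta_0=h+\sum_{n\ge N}f_n$, satisfies $\|\theta_0\|_{H^2}\le\varepsilon$.

From now on, $c$ and $C$ denote positive constants depending only on $f$, $h$ and $R$.

## 4. Uniform estimates for finitely many bubbles

Fix $M\ge N$. In this section the indices $m,n$ range over $\{N,\dots,M\}$. Let $\theta^M$ be the maximal smooth solution with datum $h+\sum_nf_n$, and let $u=U\theta^M$. By uniqueness, $\theta^M$ is symmetric. So the flow of $u$ commutes with both coordinate reflections and preserves the upper and lower half-planes. It also preserves area.

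Let $\rho_n(t)$ and $\bar\rho(t)$ be the transports of $f_n$ and $h-x_2$ by this flow, and set $\bar\theta=\bar\rho+x_2$. All these functions are symmetric, and
$$\theta^M=\bar\theta+\sum_n\rho_n .$$
Define
$$\sigma_n=\sigma[\rho_n],\qquad k_n=\sum_{m<n}\sigma_m,\qquad\lambda_n(t)=\exp\int_0^tk_n,\qquad A_n=r_n\operatorname{diag}(\lambda_n^{-1},\lambda_n).$$
Define the *profile* $g_n$ of the $n$-th bubble by
$$\rho_n(t,A_n(t)y)=a_nr_n\,g_n(t,y). \tag{6}$$
Since $\det A_n=r_n^2$, we have
$$g_n(0)=f,\qquad y_2g_n\le0,\qquad\|g_n\|_{L^1}=4,\qquad\|g_n\|_{L^2}=\|f\|_{L^2},\qquad\|\rho_n\|_{L^1}\le4r_n^3. \tag{7}$$
Since $A_n'=k_nJA_n$, the profile solves
$$\partial_tg_n+V_n\cdot\nabla g_n=0,\qquad V_n(y)=A_n^{-1}u(A_ny)-k_nJy. \tag{8}$$

Put $E=\max(\|f\|_{H^3},\|h\|_{H^3})$ and $\alpha_n=\sum_{m<n}a_m$. Note that $\alpha_n\le3n^{1/3}$.

**Proposition 2.** *There is $T\in(0,\frac1{10}]$, independent of $M$, such that $\theta^M$ exists on $[0,T]$ and satisfies there, for all $n$,*
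$$\operatorname{supp}g_n\subset D_{2\delta},\qquad\bar\rho=0\ \text{ on }B_R,\qquad\|g_n\|_{H^3}\le2E,\qquad\|\bar\theta\|_{H^3}\le2E, \tag{B}$$
*and*
$$(1+3\alpha_nt)^{1/3}\le\lambda_n(t)\le1+2\alpha_nt\le2n^{1/3}. \tag{9}$$
*The supports of the $\rho_n$ are pairwise disjoint, and*
$$\operatorname{supp}\rho_n\subset\{r_n/2\le|x|\le4^{N-n-1}R\}. \tag{10}$$

*Proof.* Suppose that (B) holds on $[0,\tau]$, where $\tau\le1/10$ and $\tau<T_{\max}$. We derive the other assertions on $[0,\tau]$ and then improve (B).

**Step 1: the strains.** Put $b_n=a_n\lambda_n^{-3}$. Since $Q$ is homogeneous of degree $-3$,
$$\sigma_n=b_n\int Q(\lambda_n^{-2}y_1,y_2)\,g_n(y)\,dy .$$
Suppose $\lambda_n\ge1$ on $[0,\tau]$. Then $(\lambda_n^{-2}y_1,y_2)\in D_{2\delta}$ whenever $y\in D_{2\delta}$, so (4) and (7) give
$$b_n\le\sigma_n\le\tfrac32b_n,\qquad 0<b_n\le1. \tag{11}$$
For $n<M$ we have $\lambda_{n+1}/\lambda_n=\exp\int_0^t\sigma_n$, and therefore
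$$1\le(\lambda_{n+1}/\lambda_n)^3\le e^{9/20}<2. \tag{12}$$
Since $\lambda_N\equiv1$, induction on $n$ proves (11) and (12) for all $n$.

**Step 2: the stretching factors.** By (11) and (12),
$$(\lambda_n^3)'=3\lambda_n^3k_n\ge3\sum_{m<n}a_m(\lambda_n/\lambda_m)^3\ge3\alpha_n .$$
This gives the lower bound in (9).

For the upper bound, let $S_n=\sum_{m<n}b_m$. Then $S_n(0)=\alpha_n$ and $S_n\le k_n\le\frac32S_n$. From $b_m'=-3k_mb_m$ and $b_m\le1$ we get the Riccati inequality
$$S_n'\le-3\sum_{m<n}b_mS_m=-\frac32\Big(S_n^2-\sum_{m<n}b_m^2\Big)\le-k_nS_n+\frac32S_n .$$
That is, $(\lambda_nS_n)'\le\frac32\lambda_nS_n$. Hence
$$\lambda_n'=k_n\lambda_n\le\tfrac32\lambda_nS_n\le\tfrac32e^{3/20}\alpha_n\le2\alpha_n,$$
which completes the proof of (9).

**Step 3: separation.** Put $d_n=r_n\lambda_n$ and $q_n=r_n\lambda_n^3$. By (12),
$$d_{n+1}\le d_n/4,\qquad q_{n+1}\le q_n/4,\qquad d_N=q_N=r_N\le R/8 .$$
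Since $d_n|y_2|\le|A_ny|\le d_n|y|$, we have
$$\operatorname{supp}\rho_n\subset A_nD_{1/2}\subset\Gamma_n:=\{d_n/2\le|x|\le3d_n/2\}.$$
For $m>n$, the whole disc $\{|x|\le3d_m/2\}$ is at distance at least $d_n/8$ from $\Gamma_n$. This proves disjointness and (10).

**Step 4: the velocity in the moving frame.** Fix a smooth cutoff $\psi$ supported in $D_{1/2}$ and equal to $1$ on $D_{2\delta}$. We claim that
$$\|\psi V_n\|_{H^3}\le C. \tag{13}$$
Fix $n$. For a vector field $w$, write $w^\sharp(y)=A_n^{-1}w(A_ny)$. Then
$$|\nabla^jw^\sharp(y)|\le C\,\frac{\lambda_n}{r_n}\,d_n^{\,j}\,|(\nabla^jw)(A_ny)|\qquad(0\le j\le3). \tag{14}$$
Since $(Jx)^\sharp=Jy$, we can split
$$V_n=(U\rho_n)^\sharp+\sum_{m>n}(U\rho_m)^\sharp+\sum_{m<n}(U\rho_m-\sigma_mJx)^\sharp+(U\bar\theta)^\sharp .$$
We bound the first term in $H^3(\mathbb R^2)$ and the others in $C^3(D_{1/2})$.

*The bubble itself.* By (6), $(U\rho_n)^\sharp$ is obtained from $g_n$ by the Fourier multiplier
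$$a_nr_nA_n^{-1}\mu(A_n^{-1}\xi)=a_n\lambda_n\,\frac{(\xi_1\xi_2,\,-\xi_1^2)}{\lambda_n^2\xi_1^2+\lambda_n^{-2}\xi_2^2}.$$
The denominator is at least $\max(2|\xi_1\xi_2|,\xi_1^2)$. So the symbol is bounded by $2a_n\lambda_n$, which is at most $4$ by (9). Hence $\|(U\rho_n)^\sharp\|_{H^3}\le8E$.

*Smaller bubbles, $m>n$.* By (3), (7) and Step 3, $|\nabla^jU\rho_m|\le Cr_m^3d_n^{-2-j}$ on $\Gamma_n$. Thus (14) gives
$$\|(U\rho_m)^\sharp\|_{C^3(D_{1/2})}\le C\,\frac{\lambda_n}{r_n}\,\frac{r_m^3}{d_n^2}\le C\Big(\frac{r_m}{r_n}\Big)^3 .$$
The sum over $m>n$ is bounded.

*Larger bubbles, $m<n$.* The field $w=U\rho_m-\sigma_mJx$ satisfies $w(0)=0$ and $\nabla w(0)=0$. On the disc $\{|x|\le3d_n/2\}$, (3), (7) and Step 3 give
$$|\nabla^2w|\le\frac{Cr_m^3}{d_m^4}\le\frac C{q_m},\qquad|\nabla^3w|\le\frac{Cr_m^3}{d_m^5}\le\frac C{q_md_n}.$$
By Taylor's formula, $|\nabla^jw|\le Cd_n^{2-j}/q_m$ on this disc for $0\le j\le3$. Thus (14) gives
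$$\|w^\sharp\|_{C^3(D_{1/2})}\le C\,\frac{\lambda_n}{r_n}\,\frac{d_n^2}{q_m}=C\,\frac{q_n}{q_m}\le C\,4^{m-n}.$$
The sum over $m<n$ is bounded.

*The background.* On $B_R$ we have $\bar\theta=x_2$, so $U\bar\theta$ is harmonic there. Its $L^2$ norm is at most $2E$, so $\|U\bar\theta\|_{C^3(B_{R/2})}\le C$. In particular $|\sigma[\bar\theta]|\le C$. The same Taylor argument, applied to $w=U\bar\theta-\sigma[\bar\theta]Jx$, gives $\|w^\sharp\|_{C^3(D_{1/2})}\le Cq_n\le C$. Hence $(U\bar\theta)^\sharp=w^\sharp+\sigma[\bar\theta]Jy$ is bounded in $C^3(D_{1/2})$.

This proves (13).

**Step 5: improving (B).** Since $\psi=1$ on $\operatorname{supp}g_n$, we may replace $V_n$ by $\psi V_n$ in (8).

We cut off the velocity acting on the background in the same way. Fix a smooth $\zeta$ equal to $0$ on $B_{R/2}$ and to $1$ outside $B_R$, and set
$$v=U\bar\theta+\zeta\sum_nU\rho_n .$$
Since $\nabla\bar\rho=0$ on $B_R$, we have $\partial_t\bar\rho+v\cdot\nabla\bar\rho=0$. Equivalently,
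$$\partial_t\bar\theta+v\cdot\nabla\bar\theta=v_2 .$$
The bubbles lie in $\{|x|\le R/4\}$ and have total mass at most $C$. By (3), $|\nabla^j\sum_nU\rho_n|\le C|x|^{-2-j}$ for $|x|\ge R/2$ and $j\le3$. Hence $\|v\|_{H^3}\le C$.

Thus $g_n$ and $\bar\rho$ are transported by fields that are bounded in $H^3$, and hence in $L^\infty$. Their supports move with speed at most $C$. Together with (5) and (B), this gives on $[0,\tau]$
$$\operatorname{supp}g_n\subset D_{\delta+C_0t},\qquad\bar\rho=0\ \text{ on }B_{2R-C_0t},\qquad\|g_n\|_{H^3},\ \|\bar\theta\|_{H^3}\le E+C_0t,$$
where $C_0$ is independent of $n$, $M$ and $\tau$.

Choose $T\in(0,\frac1{10}]$ with $C_0T\le\frac12\min(\delta,R,E)$. Consider the set of $\tau\in[0,T]\cap[0,T_{\max})$ such that (B) holds on $[0,\tau]$. It contains $0$ and is relatively closed. It is also relatively open, since the last display strictly improves (B) and concerns finitely many functions transported by a smooth flow. So (B) holds on all of $[0,T]\cap[0,T_{\max})$.

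Finally, (B), (6) and (9) bound $\|\theta^M\|_{H^3}$ on this interval by a constant depending on $M$. Therefore $T_{\max}>T$. ∎

## 5. Proof of the Theorem

### Size of the bubbles

By (6), (B) and (9), uniformly in $M$ and $t\in[0,T]$,
$$\|\rho_n\|_{L^2}\le Cr_n^2,\qquad\|\nabla\rho_n\|_{L^\infty}\le Ca_n\lambda_n\le Cn^{-1/3},\qquad\|\nabla^2\rho_n\|_{L^2}\le Ca_n\lambda_n^2\le C. \tag{15}$$
Likewise, for each fixed $n$, $\|\rho_n\|_{H^3}$ is bounded uniformly in $M$ and $t$.

For a lower bound, note that $g_n$ is supported in $\{|y_1|\le1\}$. Poincaré's inequality in $y_1$, used twice, and (7) give $\|\partial_1^2g_n\|_{L^2}\ge c\|f\|_{L^2}$. For $n\ge2N$ we have $\alpha_n\ge(n-N)a_n\ge n^{1/3}/2$, so $\lambda_n^3\ge tn^{1/3}$ by (9). Therefore
$$\|\partial_1^2\rho_n\|_{L^2}^2=a_n^2\lambda_n^4\,\|\partial_1^2g_n\|_{L^2}^2\ge c\,n^{-4/3}\,t^{4/3}n^{4/9}=c\,t^{4/3}n^{-8/9}\qquad(2N\le n\le M). \tag{16}$$

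### The limit, and proof of (b)

The bubbles have disjoint supports, so (15) and (B) give $\|\nabla\theta^M\|_{L^\infty}\le C$. By Lemma 1, the sequence $\theta^M$ is Cauchy in $C([0,T];L^2)$. Let $\theta$ be its limit. Then $\theta(0)=\theta_0$.

Interpolation in (15) gives $\|\rho_n\|_{H^s}\le Cr_n^{2-s}$ for $0\le s<2$. Hence
$$\|\theta^M(t)\|_{H^s}\le C+C\sum_{n\ge1}8^{-n(2-s)}\le\frac C{2-s}.$$
Interpolating again, $\theta^M\to\theta$ in $C([0,T];H^s)$ for every $s<2$. This proves (b). Taking $s=3/2$ shows also that $\theta^M\to\theta$ and $U\theta^M\to U\theta$ uniformly.

### Proof of (a)

For $\ell\ge N$, let $\Omega_\ell=\{|x|>r_\ell/4\}$. Let $\eta_\ell$ be smooth, equal to $1$ on $\Omega_\ell$ and to $0$ near the origin. By (10), only a fixed finite set of bubbles, independent of $M$ and $t$, can meet $\operatorname{supp}\eta_\ell$. So $\eta_\ell\theta^M$ is bounded in $C([0,T];H^3)$, and by interpolation
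$$\eta_\ell\theta^M\to\eta_\ell\theta\quad\text{in }C([0,T];H^{5/2}). \tag{17}$$
In particular, $\nabla\theta^M$ converges uniformly on $[0,T]\times\Omega_\ell$.

Outside $\Omega_\ell$ we have $\bar\theta=x_2$, and by (10) only bubbles with $n>\ell$ are present. By (15), $|\nabla\theta^M-e_2|\le C\ell^{-1/3}$ there. Consequently
$$\limsup_{M,M'\to\infty}\ \sup_{[0,T]\times\mathbb R^2}|\nabla\theta^M-\nabla\theta^{M'}|\le C\ell^{-1/3}\qquad\text{for every }\ell\ge N .$$
So $\nabla\theta^M$ converges uniformly on $[0,T]\times\mathbb R^2$. By (1), so does $\partial_t\theta^M$. Hence $\theta$ satisfies (1) pointwise, and (a) holds.

### Proof of (c)

Let $M\ge\ell\ge4N$. The bubbles with $n\le\ell$ have disjoint supports contained in $\Omega_\ell\cap B_R$, and $\partial_1^2\theta^M=\partial_1^2\rho_n$ on $\operatorname{supp}\rho_n$. By (17) and (16),
$$\int_{\Omega_\ell}|\partial_1^2\theta(t)|^2\,dx=\lim_{M\to\infty}\int_{\Omega_\ell}|\partial_1^2\theta^M(t)|^2\,dx\ge c\,t^{4/3}\sum_{n=2N}^{\ell}n^{-8/9}\ge c\,t^{4/3}\ell^{1/9}.$$
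Given a small $r>0$, take the largest $\ell$ with $r_\ell/4\ge r$. Then $\ell\ge c|\log r|$, and (c) follows.

### Proof of (d)

Since $\nabla\theta$ is bounded, Lemma 1 gives uniqueness among all solutions on $[0,T']$.

For the last assertion of (d), we only need to remove the assumption of integrability in time. Let $\tilde\theta\in C^1([0,T']\times\mathbb R^2)$ solve (1) with datum $\theta_0$ and with $\tilde\theta(t)\in L^2$ for each $t$. The function $G(t)=\|\tilde\theta(t)-\theta(t)\|_{L^2}$ is finite, and it is lower semicontinuous by Fatou's lemma. On any compact interval where $G$ is bounded, Lemma 1 applies and gives $\sup G\le C\inf G$. Since $G(0)=0$, it suffices to show that $G$ is bounded.

Let $Z$ be the closed set of times near which $G$ is unbounded. By the inequality just stated, $G$ is bounded on each component of $[0,T']\setminus Z$, and hence on its closure. So on each component, $G$ is at most $C$ times its value at either endpoint.

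If $Z\ne\emptyset$, Baire's theorem gives a relatively open interval $I$ that meets $Z$ and such that $G$ is bounded on $I\cap Z$. Every component that meets $I$ has an endpoint in $I\cap Z$. Thus $G$ is bounded on $I$, which contradicts $I\cap Z\neq\emptyset$. Hence $Z=\emptyset$, and $G$ is bounded. ∎
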